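# A short proof of the phase transition for the maximum degree in preferential attachment with choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the max-choice preferential attachment tree, each new vertex samples a random number $d$ of old vertices, with probabilities proportional to degree plus $\beta$, and attaches to a sampled vertex of largest degree. Malyshkin proved that the maximum degree is a sublinear power of $n$, of order $n/\ln n$, or linear, according as $\mathbb E d$ is less than, equal to, or greater than $2+\beta$. We give a short, self-contained proof. One Chernoff bound shows that the maximum degree follows an explicit recursion, and all three regimes are read off from that recursion. The proof needs no persistent hub, urn coupling or stochastic approximation theorem, and no moment assumption on $d$.

## 1. Introduction

### The model and the theorem

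Fix $\beta>-1$ and a random variable $d$ with values in $\{1,2,\dots\}$. Put

$$
b=2+\beta>1,\qquad \alpha=\frac{\mathbb E d}{b}\in(0,\infty],\qquad m_2=\mathbb E\binom d2\in[0,\infty].
$$

Let $P_1$ be a single edge. Given the tree $P_n$, which has $n$ edges and $n+1$ vertices, take a fresh independent copy of $d$. Sample that many vertices of $P_n$ independently, each draw being $v$ with probability

$$
\frac{\deg v+\beta}{bn+\beta}.
$$

Form $P_{n+1}$ by joining a new vertex to a sampled vertex of largest degree. The rule for breaking ties will not matter. Let $M_n$ be the maximum degree of $P_n$.

**Theorem 1.** *For every $\beta>-1$ and every law of $d$, the following hold almost surely.*

*(i) If $\mathbb Ed<2+\beta$, then $\ln M_n/\ln n\to\alpha$.*

*(ii) If $\mathbb Ed=2+\beta$, then $M_n\ln n/n\to(2+\beta)^2/m_2$. The limit is read as $0$ if $m_2=\infty$.*

*(iii) If $2+\beta<\mathbb Ed\le\infty$, then $M_n/n\to x_*$, where $x_*$ is the unique solution in $(0,1]$ of*

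$$
1-\mathbb E\Big(1-\frac{x}{2+\beta}\Big)^{d}=x .
$$

This contains the main theorem of Malyshkin [6, Theorem 1.1]. That theorem assumes $\mathbb E\binom dj<C^j$ for some $C$ and all $j\ge1$, which forces $d$ to have an exponential moment. In case (i) it asserts that $\mathbb P(n^{\alpha-\varepsilon}<M_n<n^{\alpha+\varepsilon})\to1$ for every $\varepsilon>0$, which follows from the almost sure statement above.

The arXiv version of [6] prints $x/2$ in place of $x/(2+\beta)$ in the equation of (iii). This is a misprint: the proof there uses $x/(2+\beta)$, and for $d\equiv2$, $\beta=-1/2$ the printed equation has no positive root.

### Previous work

For $d\equiv1$, Móri [11] proved that $M_n/n^{1/(2+\beta)}$ converges almost surely to a positive limit. For $\beta=0$ and constant $d\ge2$, Krapivsky and Redner [5] studied the transition in the physics literature, and Malyshkin and Paquette [10] proved (ii) and (iii). Haslegrave and Jordan [4] analysed the degree distribution. The general theorem is due to Malyshkin [6].

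The main obstacle is that the probability that $M_n$ increases depends on how many vertices are tied for the maximum. The proofs in [6, 10] remove ties by showing that there is a *persistent hub*, a vertex that is eventually the unique leader forever. Following Galashin [3], they couple pairs of degrees with Pólya urns, bound the probability that a late vertex catches up, and use the continuity of the urn's limit law. The proof in [6] then applies a stochastic approximation theorem and constructs separate stopped supermartingales for each regime. Later papers on variants of the model [8, 9] present this argument more compactly, with the same ingredients.

The closest precedent for our approach is [7], which treats a different model with sublinear weights and a growing sample size. It avoids the hub argument. In its sublinear regime it bounds the maximum from below and individual degrees from above, using auxiliary processes and large deviation estimates.

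### What is new

We compare the maximum and all individual degrees with *the same random sequence*. Let $q_n$ be the conditional probability that one specified vertex of maximum degree is sampled at time $n$. Each degree increases with probability at most $q_n$, while the maximum increases with probability at least $q_n$. Since there are only $n+1$ degrees, a Chernoff bound pins $M_n$ to $\sum_{k<n}q_k$ from both sides, however often ties occur. The relative error is a negative power of $n$, which is small enough even at criticality. The rest of the proof is deterministic.

The only probabilistic tools are Markov's inequality, the Borel–Cantelli lemma, and the fact that a nonnegative supermartingale is almost surely bounded. The exponential supermartingales we use are of a classical kind (see Freedman [2]) and are verified below. The recursion we reach is a discrete form of the differential equation given as a heuristic in [10].

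Sections 2–4 contain the whole proof of Theorem 1. Section 5 uses the same recursion to obtain the following refinement, which to my knowledge is new.

**Theorem 2.** *If $\mathbb Ed<2+\beta$, then $M_n/n^{\alpha}$ converges almost surely to a finite limit. The limit is almost surely positive if $\mathbb E[d\ln d]<\infty$, and almost surely zero otherwise.*

This is a condition of Kesten–Stigum type. A similar hypothesis appears in [1] for preferential attachment with a random number of edges.

The persistence of the hub and the central limit theorem for degree counts are separate results of [6]. We neither use nor reprove them.

## 2. The sampling probability

For $0<x\le b$ define

$$
f(x)=1-\mathbb E(1-x/b)^d,\qquad
g(x)=\frac{f(x)}x=\frac1b\,\mathbb E\sum_{0\le j<d}(1-x/b)^j .
$$

Both functions are continuous, $f$ is nondecreasing, $g$ is nonincreasing, and $g\ge1/b$. By monotone convergence, $g(0+)=\alpha$. Also $g(1)=f(1)<1$, because $b>1$.

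If $\alpha\ge1$, then $\mathbb P(d\ge2)>0$, so $m_2>0$ and $g$ is strictly decreasing. Hence for $\alpha>1$ the equation $g(x)=1$ has a unique root $x_*$, which lies in $(0,1)$. This is the number in (iii). For $\alpha\le1$ put $x_*=0$. In every case,

$$
g>1\ \text{ on }(0,x_*),\qquad g<1\ \text{ on }(x_*,1]. \tag{1}
$$

If $\alpha<\infty$, a second geometric sum and monotone convergence give

$$
\frac{\alpha-g(x)}{x}=\frac1{b^2}\,\mathbb E\sum_{0\le i<j<d}(1-x/b)^i\ \longrightarrow\ \frac{m_2}{b^2}\qquad(x\downarrow0). \tag{2}
$$

Let $\mathcal F_n=\sigma(P_1,\dots,P_n)$. Given $\mathcal F_n$, a specified vertex of degree $M_n$ appears in the sample with probability

$$
q_n=f(y_n),\qquad\text{where}\quad y_n=\frac{M_n+\beta}{n+\beta/b}.
$$

Every other vertex appears with probability at most $q_n$.

Let $D_n^v$ be the degree of $v$ in $P_n$, with $D_n^v=1$ if $v$ has not yet been added. The processes $D_n^v$ and $M_n$ start at $1$ and have increments in $\{0,1\}$. A degree can increase only if its vertex is sampled. The maximum must increase if a specified vertex of maximum degree is sampled. Therefore, for every $v$ and $n$,

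$$
\mathbb E[D^v_{n+1}-D^v_n\mid\mathcal F_n]\ \le\ q_n\ \le\ \mathbb E[M_{n+1}-M_n\mid\mathcal F_n]. \tag{3}
$$

Define

$$
A_n=1+\sum_{k=1}^{n-1}q_k,\qquad\text{so that}\quad 1\le A_n\le n .
$$

From now on, constants in $O(\cdot)$ and the meaning of "large $n$" may depend on the outcome.

## 3. The maximum degree is close to $A_n$

**Lemma 3.** *Let $\delta=1/(7b)$. Almost surely,*

$$
M_n/A_n=1+O(n^{-\delta})\qquad\text{and}\qquad 1/A_n=O(n^{-\delta}).
$$

*Proof.* If $\xi\in\{0,1\}$ has mean $p$ and $|s|\le1$, then

$$
\mathbb Ee^{s\xi}=1+p(e^s-1)\le e^{p(s+s^2)}.
$$

Fix $t\in(0,1]$. Apply this inequality conditionally on $\mathcal F_n$, with $s=t$ to the increment of $D^v_n$ and with $s=-t$ to the increment of $M_n$. In the second case $s+s^2\le0$. By (3),

$$
U_n^v=\exp\big(t(D_n^v-A_n)-t^2A_n\big)\qquad\text{and}\qquad L_n=\exp\big(t(A_n-M_n)-t^2A_n\big)
$$

are positive supermartingales. Each starts at $e^{-t^2}\le1$.

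*Growth of $A_n$.* For $t=1/2$, the almost sure boundedness of $L_n$ says that $M_n\ge A_n/2-O(1)$. Since $g\ge1/b$,

$$
A_{n+1}-A_n=q_n\ge\frac{M_n+\beta}{bn+\beta}.
$$

The numerator is at least $1+\beta>0$, so $A_n\to\infty$. The numerator is also at least $A_n/2-O(1)$, so $A_{n+1}\ge A_n\big(1+\frac1{3bn}\big)$ for large $n$. Multiplying these inequalities gives

$$
1/A_n=O\big(n^{-1/(3b)}\big)\qquad\text{almost surely}. \tag{4}
$$

This implies the second claim.

*Concentration.* The quantity $\exp(t|M_n-A_n|-t^2A_n)$ equals either $L_n$ or $U^v_n$ for a vertex $v$ of maximum degree. Hence, for every $n$ and every $t\in(0,1]$,

$$
\mathbb E\exp\big(t|M_n-A_n|-t^2A_n\big)\le\mathbb EL_n+\sum_{v\in P_n}\mathbb EU_n^v\le n+2 .
$$

By Markov's inequality, the exponent on the left exceeds $3\ln n$ with probability at most $(n+2)/n^3$. For each $n$, use this with $t=n^{-\delta}$. By the Borel–Cantelli lemma, almost surely for large $n$,

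$$
\Big|\frac{M_n}{A_n}-1\Big|\le n^{-\delta}+\frac{3n^{\delta}\ln n}{A_n}.
$$

The right side is $O(n^{-\delta})$ by (4), because $2\delta<1/(3b)$. $\square$

## 4. Proof of Theorem 1

Fix an outcome for which Lemma 3 holds. Since $M_n\sim A_n$, it suffices to prove the theorem with $A_n$ in place of $M_n$. Put

$$
x_n=A_n/n\in(0,1],\qquad r_n=q_n/x_n .
$$

Lemma 3 gives $y_n/x_n=1+O(n^{-\delta})$. Since $f$ is nondecreasing and $f(x)/x$ is nonincreasing, the ratio $f(y_n)/f(x_n)$ lies between $1$ and $y_n/x_n$. Thus the identity $A_{n+1}=A_n+q_n$ becomes

$$
x_{n+1}=x_n\Big(1+\frac{r_n-1}{n+1}\Big),\qquad r_n=\big(1+O(n^{-\delta})\big)\,g(x_n). \tag{5}
$$

Note also that $|x_{n+1}-x_n|=|q_n-x_n|/(n+1)\le1/n$.

**Step 1: $x_n\to x_*$ in all cases.** Let $x_*<a<1$. By (1), (5) and the monotonicity of $g$, there is $c>0$ such that, for large $n$,

$$
x_n\ge a\quad\Longrightarrow\quad x_{n+1}\le x_n\Big(1-\frac c{n+1}\Big).
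$$

Since the harmonic series diverges, there are arbitrarily large $N$ with $x_N<a$. After such a time $N$, the sequence can increase only from a value below $a$, and then by at most $1/N$. So $x_n\le a+1/N$ for all $n\ge N$. Letting $N\to\infty$ and then $a\downarrow x_*$ gives $\limsup x_n\le x_*$. This settles the case $x_*=0$.

If $0<a<x_*$, then in the same way there is $c>0$ such that, for large $n$, $x_n\le a$ implies $x_{n+1}\ge x_n\big(1+\frac c{n+1}\big)$. Since $x_n>0$, there are arbitrarily large $N$ with $x_N>a$, and then $x_n\ge a-1/N$ for all $n\ge N$. Hence $\liminf x_n\ge x_*$. This proves (iii).

In the next two steps we use the elementary fact that $n(u_{n+1}-u_n)\to\ell\in[0,\infty]$ implies $u_n/\ln n\to\ell$.

**Step 2: the exponent when $\alpha\le1$.** By Step 1, $x_n\to0$, so $r_n\to\alpha$ by (5). Therefore

$$
n(\ln A_{n+1}-\ln A_n)=n\ln(1+r_n/n)\to\alpha ,
$$

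and $\ln A_n/\ln n\to\alpha$. This proves (i).

**Step 3: the constant when $\alpha=1$.** Step 2 gives $x_n=n^{o(1)}$, so $n^{-\delta}/x_n\to0$. It also gives $r_n\to1$, so $x_{n+1}/x_n\to1$. By (5) and (2),

$$
(n+1)\Big(\frac1{x_{n+1}}-\frac1{x_n}\Big)
=\frac{1-r_n}{x_{n+1}}
=\frac{x_n}{x_{n+1}}\cdot\frac{1-g(x_n)+O(n^{-\delta})}{x_n}
\ \longrightarrow\ \frac{m_2}{b^2}.
$$

Hence $1/(x_n\ln n)\to m_2/b^2$, that is, $A_n\ln n/n\to b^2/m_2$. This proves (ii) and completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

Let $\alpha<1$, and again fix an outcome for which Lemma 3 holds. The function $h=\alpha-g$ is nonnegative, nondecreasing and bounded. By (5),

$$
\ln\frac{A_{n+1}}{(n+1)^\alpha}-\ln\frac{A_n}{n^\alpha}
=\ln\Big(1+\frac{r_n}n\Big)-\alpha\ln\Big(1+\frac1n\Big)
=-\frac{h(x_n)}n+O(n^{-1-\delta}).
$$

The errors are summable. So $A_n/n^\alpha$, and with it $M_n/n^\alpha$, has a finite limit, which is positive exactly when $\sum_n h(x_n)/n<\infty$.

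For any $c>0$, the integral test and the substitution $x=s^{-c}$ show that

$$
\sum_n\frac{h(n^{-c})}n<\infty
\iff\int_1^\infty\frac{h(s^{-c})}{s}\,\mathrm ds<\infty
\iff\int_0^b\frac{h(x)}x\,\mathrm dx<\infty .
$$

The last condition does not depend on $c$. By $A_n\ge1$ and Step 2, we have $n^{-1}\le x_n\le n^{-(1-\alpha)/2}$ for large $n$. Since $h$ is monotone, the same condition decides whether $\sum_n h(x_n)/n$ converges.

Finally, integrating the identity in (2) gives

$$
\int_0^b\frac{h(x)}x\,\mathrm dx
=\frac1b\,\mathbb E\sum_{0\le i<j<d}\frac1{i+1}
=\frac1b\,\mathbb E\Big[d\sum_{k=2}^d\frac1k\Big].
$$

This is finite if and only if $\mathbb E[d\ln d]<\infty$. $\square$
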